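\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\omin}{\underline{\omega}}

\title{\textsc{Small maximal cliques and the random greedy algorithm in Paley graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

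\begin{abstract}
\noindent We prove that the smallest maximal clique of the Paley graph on $q$ vertices has size of order $\log q$, for every prime power $q\equiv1\pmod 4$. For prime $q$, the earlier upper bounds were powers of $q$. More precisely, the random greedy algorithm stops after $\log_2q$ steps, up to an error with bounded mean. The same is true in every graph on $N$ vertices in which any $j\le20$ vertices have $2^{-j}N+O(\sqrt N)$ common neighbours. We give applications to Peisert graphs, to integral point sets and to Diophantine tuples over finite fields. The proof rests on a new moment inequality for the passage from a graph to the neighbourhood of a random vertex.\\[0.4cm]
\noindent\textbf{Keywords:} Diophantine tuple; independent domination number; maximal clique; Paley graph; pseudorandom graph; random greedy algorithm\\
\noindent\textbf{MSC (2020):} 05C69, 05D40, 11T24, 60C05
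\end{abstract}

\section{Introduction and main result}

\paragraph{Maximal cliques and the greedy algorithm in random graphs.}
A clique in a graph $G$ is \emph{maximal} if it is not contained in a larger one. We write $\omega(G)$ for the largest and $\omin(G)$ for the smallest size of a maximal clique. The simplest way to produce a maximal clique is the random greedy algorithm. It repeatedly adds a uniformly chosen common neighbour of the vertices selected so far, until no such neighbour is left.

In the binomial random graph $G(N,1/2)$ each step halves the set of candidates, and the algorithm returns a clique of size $(1+o(1))\log_2N$ with high probability, as shown by Grimmett and McDiarmid \cite{GM}. This is also the asymptotic value of $\omin$, while $\omega$ is asymptotically twice as large \cite{BE}. The analysis of the algorithm is easy here, because each step reveals new independent edges.

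\paragraph{Maximal cliques and the greedy algorithm in Paley graphs.}
For a prime power $q\equiv1\pmod4$, the Paley graph $P_q$ has vertex set $\FF_q$, and two vertices are adjacent if their difference is a non-zero square. It is the standard deterministic model of $G(q,1/2)$. By Weil's bound, any $t$ vertices have $2^{-t}q+O(t\sqrt q)$ common neighbours, an argument going back to \cite{GS,BT}. Hence every maximal clique has at least $(\frac12-o(1))\log_2q$ elements. Once about $\sqrt q$ candidates remain, the error term exceeds the main term. At this point the greedy algorithm has made only half of its expected number of steps.

Apart from the largest cliques, the maximal cliques that have attracted attention are the second largest and the smallest ones, see Brouwer, Goryainov, Shalaginov and Yip \cite[Section 1.6]{BGSY} and Kiermaier and Kurz \cite{KK}. The tables in \cite{BGSY} show that $\omin(P_q)$ grows slowly, for instance $\omin(P_{47^2})=7$, and the random model predicts the order $\log q$. The upper bounds in the literature are much weaker. For square $q$, constructions based on the subfield give maximal cliques whose size is a power of $q$, see \cite{BEHW,MY}. For prime $q$ we know of no upper bound for $\omin(P_q)$ other than those for $\omega(P_q)$. These are again powers of $q$, see \cite{HP} and, for recent progress, \cite{SRB}. A polylogarithmic bound for $\omega(P_q)$ is a well-known conjecture for prime $q$ \cite{Rand}, and it is false for square $q$, where $\omega(P_q)=\sqrt q$.

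In this paper we determine the order of magnitude of $\omin(P_q)$ for all $q$. To do so, we follow the greedy algorithm until only a bounded number of candidates is left.

\paragraph{Below the square-root barrier.}
The usual way to analyse a random greedy process is to track a family of statistics up to a stopping time, see \cite{Wormald,BB}. We use this framework too. Among our statistics is the signed count of four-cycles, the classical measure of quasirandomness from \cite{CGW}. For the common neighbourhood of a fixed number of vertices of $P_q$, spectral pseudorandomness has been studied by Kunisky \cite{Kunisky}.

The difficulty is that the natural family of statistics is not closed. To control the common neighbourhood of $j$ vertices after a step, one needs that of $j+1$ vertices before the step, and the relative error may double each time. We close the family by a moment inequality of high order $K$ (Proposition~\ref{prop:moment}). The obvious estimate for this moment loses a factor $4^K$ per step. We show that, up to a term governed by four-cycles, the loss is at most $31$, whatever the value of $K$. For large $K$ such a loss is affordable.

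\paragraph{Formulation of the main result.}
Let $G$ be a simple graph with vertex set $V$, and let $N=|V|$. Put $w(x,z)=1$ if $x$ and $z$ are adjacent, and $w(x,z)=-1$ otherwise. In particular, $w(x,x)=-1$. We call $G$ \emph{$(K,D)$-balanced} if
\begin{equation}\label{eq:balanced}
\Big|\sum_{z\in V}w(x_1,z)\cdots w(x_j,z)\Big|\le D\sqrt N
\end{equation}
for all $1\le j\le K$ and all distinct $x_1,\ldots,x_j\in V$. Up to the value of $D$, this says that any $j\le K$ vertices have $2^{-j}N+O(\sqrt N)$ common neighbours.

The random greedy algorithm starts from $\Omega_0=V$. As long as $\Omega_t\ne\varnothing$, it chooses $v_t\in\Omega_t$ uniformly at random and lets $\Omega_{t+1}$ be the set of neighbours of $v_t$ in $\Omega_t$. Put
\[
X(G)=\min\{t:\Omega_t=\varnothing\}.
\]
Then $\{v_t:t<X(G)\}$ is a maximal clique of size $X(G)$.

\begin{theorem}[\textsc{Greedy cliques in balanced graphs}]\label{thm:main}
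Let $K\ge20$ be a multiple of $4$, and let $D\ge1$. There is a constant $C=C(K,D)$ such that, for every $(K,D)$-balanced graph $G$ on $N$ vertices and every $h\ge1$,
\[
\PP\big(X(G)\le\log_2N-h\big)\le C\,2^{-Kh/10}
\qquad\text{and}\qquad
\PP\big(X(G)>\log_2N+h\big)\le C\,h^{-K/10}.
\]
In particular, $\EE|X(G)-\log_2N|$ is bounded in terms of $K$ and $D$ alone.
\end{theorem}

\begin{remark}
Conditions on degrees and codegrees, or on eigenvalues, would not suffice. Join two distinct non-zero vectors of $\FF_2^{2r}$ if they are orthogonal with respect to a non-degenerate symplectic form. This graph has $N=4^r-1$ vertices and is strongly regular, and for $j\le2$ the sums in \eqref{eq:balanced} have modulus at most $5$. Its maximal cliques are the Lagrangian subspaces with the origin removed, so all of them have size $2^r-1\sim\sqrt N$. We have not tried to optimize the number $20$.
\end{remark}

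\section{Applications to graphs over finite fields}

Paley graphs are $(K,2K)$-balanced for every $K$, so Theorem~\ref{thm:main} gives the upper bound in the next statement. The lower bound is the classical one recalled above.

\begin{cor}[\textsc{Smallest maximal cliques in Paley graphs}]\label{cor:small}
There is an absolute constant $C$ such that, for every prime power $q\equiv1\pmod4$,
\[
\tfrac12\log_2q-\log_2\log_2q-1\le\omin(P_q)\le\log_2q+C.
\]
\end{cor}

\begin{remark}
Since $P_q$ is self-complementary, $\omin(P_q)$ is also its independent domination number, which therefore has order $\log q$. Moreover, for $r\equiv3\pmod4$ the maximal integral point sets in the plane $\FF_r^2$ correspond to the maximal cliques of $P_{r^2}$, see \cite{KK}. So the smallest of them has size of order $\log r$. We do not determine the leading constant in Corollary~\ref{cor:small}, for which the random model suggests the value $1$.
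\end{remark}

Maximal cliques of logarithmic size are in fact abundant. We state this also for the Peisert graph $P_q^*$. Here $q$ is an even power of a prime congruent to $3$ modulo $4$, a primitive element $\beta\in\FF_q$ is fixed, and $x,y\in\FF_q$ are adjacent if $x-y=\beta^a$ with $a\equiv0$ or $1\pmod4$.

\begin{cor}[\textsc{Greedy cliques in Paley and Peisert graphs}]\label{cor:greedy}
Let $G_q$ be $P_q$ or $P_q^*$. For every $p>0$,
\[
\sup_q\,\EE|X(G_q)-\log_2q|^p<\infty.
\]
Moreover, there is an absolute constant $C$ such that, as $q\to\infty$, the graph $G_q$ has at least $q^{(1/2-o(1))\log_2q}$ maximal cliques whose size differs from $\log_2q$ by at most $C$.
\end{cor}

In particular, $\omega(P_q)\ge\log_2q-O(1)$. This should be compared with the bound $(\frac12-o(1))\log_2q$ of Cohen \cite{Cohen} and with the bound $(1-o(1))\log_{2.936}q\approx0.64\log_2q$ of Kim, Yip and Yoo \cite{KYYa}. Along a sequence of primes, larger cliques are known to exist \cite{GR}.

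Finally, let $q$ be an odd prime power. A \emph{Diophantine tuple} over $\FF_q$ is a subset of $\FF_q^*$ such that $xy+1$ is a square, possibly zero, for any two distinct elements $x,y$. Every maximal Diophantine tuple has at least $(\frac12-o(1))\log_2q$ elements \cite[Proposition 2.3]{KYYb}, see also \cite{DK}. The next result shows that this has the right order of magnitude. It also contains the lower bound $(1-o(1))\log_2q$ for the largest Diophantine tuple, which is conjectured in \cite{KYYb}.

\begin{cor}[\textsc{Maximal Diophantine tuples}]\label{cor:dio}
There is an absolute constant $C$ such that, for every odd prime power $q$, some maximal Diophantine tuple over $\FF_q$ has size between $\log_2q-C$ and $\log_2q+C$.
\end{cor}

\section{Notation and preliminaries}

We fix $K=4k$ with an integer $k\ge5$, and a graph $G$ with vertex set $V$ and sign function $w$. We write $C_K$ for constants depending only on $K$, and $C$ for constants depending only on $K$ and $D$. Their values may change from line to line.

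For a tuple $\bx=(x_1,\ldots,x_j)\in V^j$ let $w_\bx(z)=w(x_1,z)\cdots w(x_j,z)$. A \emph{subtuple} of $\bx$ is obtained by deleting some, possibly none, of its entries, and $(\bx,v)$ is obtained by appending $v$. For a finite measure $\mu$ on $V$ we write $\mu^j$ for the product measure on $V^j$ and define the \emph{bias} of $\bx$ by
\[
B_\mu(\bx)=\int w_\bx\,\dd\mu.
\]
The bias of the empty tuple is the total mass $m=\mu(V)$, and $|B_\mu(\bx)|\le m$ for all $\bx$. The two moments we need are
\[
Q(\mu)=\int B_\mu(\bx)^2\,\mu^2(\dd\bx),
\qquad
\Phi(\mu)=\int B_\mu(\bx)^K\,\mu^K(\dd\bx).
\]

For $v\in V$ let $\mu_v$ be the measure with density $1+w_v$ with respect to $\mu$. This is twice the restriction of $\mu$ to the neighbourhood of $v$, and
\begin{equation}\label{eq:step}
B_{\mu_v}(\bx)=B_\mu(\bx)+B_\mu(\bx,v).
\end{equation}
If $m>0$, then $\EE_v$ and $\PP_v$ refer to a random vertex $v$ with law $\mu/m$. Thus $\EE_v[w_\bx(v)]=B_\mu(\bx)/m$.

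Our first lemma is the exchange of summations familiar from moment computations for character sums, as in \cite{DE}.

\begin{lemma}[\textsc{Exchange formula}]\label{lem:exchange}
Let $\mu,\nu$ be finite measures on $V$, let $g:V\to\mathbb R$ and let $j\ge1$. Then
\[
\int\Big(\int g\,w_\bx\,\dd\mu\Big)^j\,\nu^j(\dd\bx)
=\int g(z_1)\cdots g(z_j)\,B_\nu(\bz)^j\,\mu^j(\dd\bz).
\]
\end{lemma}

\begin{proof}
Since $w$ is symmetric, both sides equal the integral of $\prod_bg(z_b)\prod_{a,b}w(x_a,z_b)$ with respect to $\nu^j(\dd\bx)\,\mu^j(\dd\bz)$.
\end{proof}

The second one is the standard bound for the spectral norm by four-cycles.

\begin{lemma}[\textsc{Size of an increment}]\label{lem:increment}
If $m>0$, then $\EE_v[B_\mu(\bx,v)^2]\le Q(\mu)^{1/2}$ for every tuple $\bx$.
\end{lemma}

\begin{proof}
Let $T$ be the self-adjoint operator on $L^2(\mu)$ with kernel $w$. The kernel of $T^2$ is $B_\mu(x,y)$, so $\|T\|^4\le\operatorname{tr}T^4=Q(\mu)$. Now use that $B_\mu(\bx,\cdot)=Tw_\bx$ and $\|w_\bx\|_{L^2(\mu)}^2=m$.
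\end{proof}

The only external result we use is Weil's bound \cite[Theorem 5.41]{LN}, and it is needed only for the corollaries. Let $\psi$ be a multiplicative character of $\FF_q$ of order $d>1$. Let $g\in\FF_q[z]$ be a monic polynomial that is not a $d$-th power and has $j$ distinct roots in its splitting field. Then, for every $a\in\FF_q$,
\begin{equation}\label{eq:weil}
\Big|\sum_{z\in\FF_q}\psi\big(a\,g(z)\big)\Big|\le(j-1)\sqrt q.
\end{equation}

\section{A new moment inequality for random neighbourhoods}

We now estimate the effect of one greedy step on $\Phi$ and $Q$. Throughout this section $\mu$ is a measure on $V$ with total mass $m\in[\frac12,2]$, and we abbreviate $B=B_\mu$, $Q=Q(\mu)$ and $\Phi=\Phi(\mu)$.

\begin{prop}[\textsc{One-step inequality for the high moment}]\label{prop:moment}
We have
\[
\EE_v[\Phi(\mu_v)]\le31\,\Phi+C_KQ^k.
\]
\end{prop}

\begin{remark}
A direct estimate loses a factor $2^K$ twice: once from the sum in \eqref{eq:step}, and once from the density of $\mu_v^K$. The first loss can be avoided because the two terms in \eqref{eq:step} are rarely large at the same time. The exchange formula turns the second loss into one of the first kind.
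\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Since $K$ is even, all $a,b\in\mathbb R$ satisfy
\begin{equation}\label{eq:elementary}
(a+b)^K\le e\,a^K+e\,b^K+(K+1)^Ka^{K-2}b^2.
\end{equation}
Indeed, if one of $|a|,|b|$ is at most $1/K$ times the other, this follows from $(1+1/K)^K\le e$. Otherwise $|a|+|b|\le(K+1)\min\{|a|,|b|\}$, and the last term suffices. Put
\[
\Psi(v)=\int B_{\mu_v}(\bz)^K\,\mu^K(\dd\bz),
\qquad
R(v)=\int B(\bx)^{K-2}B(\bx,v)^2\,\mu^K(\dd\bx).
\]
By \eqref{eq:step}, \eqref{eq:elementary} and $\mu_v\le2\mu$,
\[
\Phi(\mu_v)\le e\int B(\bx)^K\,\mu_v^K(\dd\bx)+e\int B(\bx,v)^K\,\mu_v^K(\dd\bx)+C_KR(v).
\]
Apply Lemma~\ref{lem:exchange} with $\nu=\mu_v$. The choice $g=1$ shows that the first integral equals $\Psi(v)$. The choice $g=w_v$ shows that the second one equals $\int w_\bz(v)B_{\mu_v}(\bz)^K\mu^K(\dd\bz)$, which is at most $\Psi(v)$. Hence
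\[
\Phi(\mu_v)\le2e\,\Psi(v)+C_KR(v).
\]
We now apply \eqref{eq:step} and \eqref{eq:elementary} a second time, to the integrand of $\Psi(v)$. This gives
\[
\Psi(v)\le e\,\Phi+e\int B(\bz,v)^K\,\mu^K(\dd\bz)+C_KR(v)\le2e\,\Phi+C_KR(v),
\]
where the last step is Lemma~\ref{lem:exchange} with $\nu=\mu$ and $g=w_v$. Therefore $\Phi(\mu_v)\le4e^2\Phi+C_KR(v)$. Averaging over $v$ and using Lemma~\ref{lem:increment}, we obtain
\[
\EE_v[\Phi(\mu_v)]\le4e^2\,\Phi+\int\sigma\,B(\bx)^{K-2}\,\mu^K(\dd\bx),
\qquad\sigma=C_KQ^{1/2}.
\]
By distinguishing the cases $B(\bx)^2\ge\sigma$ and $B(\bx)^2<\sigma$, we see that the integrand is at most $B(\bx)^K+\sigma^{K/2}$. Since $4e^2+1<31$ and $K/4=k$, the claim follows.
\end{proof}

The next inequality says that, if all pairs of distinct vertices have small bias, then $Q$ is driven by the contribution of the diagonal.

\begin{prop}[\textsc{One-step inequality for four-cycles}]\label{prop:cycles}
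There is $\eta_*=\eta_*(K)>0$ with the following property. Let $\mu$ be $1/n$ times the counting measure on a set $\Omega\subset V$, and suppose that $|B(x,y)|\le\eta_*$ for all distinct $x,y\in\Omega$. Then
\[
\EE_v[Q(\mu_v)^k]\le2^{k-1}Q^k+C_Kn^{-k}.
\]
\end{prop}

\begin{proof}
Let $f(x)=\int B(x,y)^2\mu(\dd y)$, so that $0\le f\le m^3\le8$ and $\int f\,\dd\mu=Q$. Put
\[
Y_1(v)=\int f\,w_v\,\dd\mu,
\qquad
Y_2(v)=\int w_\bx(v)B(\bx)^2\,\mu^2(\dd\bx)=\int B(\bx,v)^2\,\mu^2(\dd\bx),
\]
where the last equality is Lemma~\ref{lem:exchange}. Then $|Y_1|\le Q$ and $0\le Y_2\le Q$. Let $Y=|Y_1|+Y_2$. From \eqref{eq:step}, the inequality $(a+b)^2\le\frac54a^2+5b^2$ and $\mu_v\le2\mu$ we get
\[
Q(\mu_v)\le\tfrac54\,(Q+2Y_1+Y_2)+20\,Y_2\le\tfrac54\,Q+22\,Y.
\]
The right-hand side is at most $\frac32Q$ if $22\,Y\le Q/4$, and at most $132\,Y$ otherwise. As $Y\le2Q$, it follows that
\begin{equation}\label{eq:Qk}
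Q(\mu_v)^k\le(\tfrac32)^kQ^k+C_KQ^{k-2}Y^2.
\end{equation}
The diagonal of $\Omega^2$ has $\mu^2$-measure $m/n$, and $B(x,x)=m$. Treating the diagonal separately, we find
\begin{align*}
\EE_v[Y_1^2]&=\frac1m\iint f(x)f(y)B(x,y)\,\mu(\dd x)\,\mu(\dd y)\le2\eta_*Q^2+\frac{8Q}n,\\
\EE_v[Y_2^2]&\le Q\,\EE_v[Y_2]=\frac Qm\int B(\bx)^3\,\mu^2(\dd\bx)\le2\eta_*Q^2+\frac{8Q}n.
\end{align*}
We insert these bounds into \eqref{eq:Qk} and use $aQ^{k-1}\le Q^k+a^k$ with $a=C_K/n$. This yields
\[
\EE_v[Q(\mu_v)^k]\le\big((\tfrac32)^k+1+C_K\eta_*\big)Q^k+C_Kn^{-k}.
\]
Since $(\frac32)^k+2\le2^{k-1}$ for $k\ge5$, it remains to choose $\eta_*$ small enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be $(K,D)$-balanced, and set $\Omega_t=\varnothing$ for $t>X(G)$. We define
\[
n_t=2^{-t}N,\qquad\eta_t=n_t^{-1/20},\qquad\gamma=2^{1/20}-1,\qquad\delta=\tfrac12\,4^{-K},
\]
so that $\eta_{t+1}-\eta_t=\gamma\eta_t$. Let $\mu_t$ be $1/n_t$ times the counting measure on $\Omega_t$, and let $m_t$, $B_t$, $Q_t$ and $\Phi_t$ be its total mass, its bias function and its two moments. Given $v_0,\ldots,v_{t-1}$, the vertex $v_t$ has law $\mu_t/m_t$, and $\mu_{t+1}=(\mu_t)_{v_t}$. In the $t$-th step, $\EE_v$ is thus the conditional expectation over $v=v_t$.

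We fix a large constant $n_*=n_*(K)\ge1$ and only consider times $t\le t_*$, where $t_*$ is the largest integer with $n_{t_*}\ge n_*$. We require that
\begin{equation}\label{eq:small}
\eta_t\le\min\{\gamma\delta,\eta_*\}\qquad\text{for all }t\le t_*,
\end{equation}
and one further condition on $n_*$ is imposed in Step 2. If $N$ is bounded in terms of $K$ and $D$, the theorem holds trivially for large $C$, because $1\le X(G)\le N$. We may therefore assume that
\begin{equation}\label{eq:large}
N\ge n_*\qquad\text{and}\qquad DN^{-1/2}\le\gamma^K\eta_0.
\end{equation}

Call the time $t$ \emph{good} if $Q_t\le n_t^{-3/5}$ and if $|B_t(\bx)|\le\eta_t$ for every tuple $\bx$ of one or two distinct vertices of $\Omega_t$. Let $\cE_t$ be the event that all times $u<t$ are good. Then $\cE_{t+1}\subset\cE_t$, and $\cE_{t+1}$ is determined by $v_0,\ldots,v_{t-1}$. By \eqref{eq:step} we have $m_{u+1}=m_u+B_u(v_u)$. Induction on $t$ now shows that, on $\cE_t$ with $t\le t_*$,
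\begin{equation}\label{eq:mass}
|m_t-1|\le\sum_{u<t}\eta_u\le\eta_t/\gamma\le\tfrac12.
\end{equation}
In particular, $\Omega_t\ne\varnothing$ on this event. Our goal is the estimate
\begin{equation}\label{eq:goal}
\PP(\cE_t)\ge1-Cn_t^{-K/10},\qquad t\le t_*.
\end{equation}

We shall use the following observation three times. Suppose that $0\le a<2^b$, that $y_0\le CN^{-b}$, and that $y_{t+1}\le ay_t+Cn_t^{-b}$ for $t<t_*$. Then $n_{t+1}^by_{t+1}\le2^{-b}a\,n_t^by_t+C$, and so $y_t\le Cn_t^{-b}$ for all $t\le t_*$, with a new constant that also depends on $a$ and $b$.

\paragraph{Step 1: The two moments.}
By \eqref{eq:balanced}, $Q_0\le(D^2+1)/N$. If some vertex occurs an odd number of times in $\bx\in V^K$, then $|B_0(\bx)|\le DN^{-1/2}$, because $w^2=1$. All other tuples have at most $2k$ distinct entries, and there are at most $C_KN^{2k}$ of them. Hence $\Phi_0\le CN^{-2k}$.

Let $t<t_*$. By \eqref{eq:small} and \eqref{eq:mass}, Propositions~\ref{prop:moment} and \ref{prop:cycles} apply to $\mu_t$ on the event $\cE_{t+1}$. Thus
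\begin{align*}
\EE[Q_{t+1}^k;\cE_{t+1}]&\le2^{k-1}\,\EE[Q_t^k;\cE_t]+C_Kn_t^{-k},\\
\EE[\Phi_{t+1};\cE_{t+1}]&\le31\,\EE[\Phi_t;\cE_t]+C_K\,\EE[Q_t^k;\cE_t].
\end{align*}
Since $2^{k-1}<2^k$ and $31<2^k$, the observation gives, one after the other,
\begin{equation}\label{eq:moments}
\EE[Q_t^k;\cE_t]\le Cn_t^{-k}
\qquad\text{and}\qquad
\EE[\Phi_t;\cE_t]\le Cn_t^{-k},\qquad t\le t_*.
\end{equation}

\paragraph{Step 2: From long tuples to short tuples.}
By \eqref{eq:moments}, tuples of length $K$ with a large bias are very rare. We transfer this information to shorter tuples. For $1\le j\le K$ and $t\le t_*$ define the thresholds
\[
\tau_j(t)=\gamma^j\eta_t,\qquad\theta_j(t)=2^j\delta-\eta_t/\gamma.
\]
By \eqref{eq:small} we have $\tau_i(t)\le\eta_t\le\theta_j(t)$ for all $i$ and $j$. Moreover,
\begin{equation}\label{eq:thresholds}
\tau_j(t+1)-\tau_j(t)=\tau_{j+1}(t),\qquad
\theta_j(t)-\theta_j(t+1)=\eta_t,\qquad
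\theta_j(t)+\theta_j(t+1)\le\theta_{j+1}(t).
\end{equation}
Let $\bx$ be a tuple of $j$ distinct vertices of $\Omega_t$. We call $\bx$ \emph{biased} at time $t$ if $|B_t(\bx)|>\tau_j(t)$. We call it \emph{clean} at time $t$ if $|B_t(\by)|\le\theta_j(t)$ for every non-empty proper subtuple $\by$ of $\bx$. Let $\cD_j(t)$ be the set of those $j$-tuples that are both biased and clean, and put $\rho_j(t)=\mu_t^j(\cD_j(t))$. A shortest biased subtuple is automatically clean. Therefore
\begin{equation}\label{eq:minimal}
\text{every tuple that is biased at time $t$ has a subtuple in some }\cD_i(t).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $t<t_*$ and $1\le j<K$. On the event $\cE_{t+1}$,
\[
\EE_v[\rho_j(t+1)]\le3\rho_j(t)+2^K\rho_{j+1}(t)+C_Kn_t^{-1/5}\sum_{i<j}\rho_i(t).
\]
\end{lemma}

\begin{proof}
We have
\[
\rho_j(t+1)=\int_{\cD_j(t+1)}\prod_{a=1}^j\big(1+w(x_a,v)\big)\,\mu_t^j(\dd\bx).
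\]
Every $\bx\in\cD_j(t+1)$ consists of distinct vertices of $\Omega_{t+1}\subset\Omega_t\setminus\{v\}$. We split the integral according to the status of $\bx$ at time $t$, which does not depend on $v$.

\smallskip
\emph{Case 1: $\bx$ is clean and biased at time $t$.} Expand the product into a sum over all subtuples $\by$ of $\bx$. The empty subtuple and $\bx$ itself have bias at most $m_t$, and all others have bias at most $\theta_j(t)$. Hence
\[
\EE_v\Big[\prod_{a=1}^j\big(1+w(x_a,v)\big)\Big]=\frac1{m_t}\sum_{\by}B_t(\by)\le2+\frac{4^j\delta}{m_t}\le3.
\]
The expected contribution of these tuples is at most $3\rho_j(t)$.

\smallskip
\emph{Case 2: $\bx$ is clean but not biased at time $t$.} We claim that $\bx\in\cD_j(t+1)$ implies $(\bx,v)\in\cD_{j+1}(t)$. The entries of $(\bx,v)$ are distinct, and by \eqref{eq:step} and \eqref{eq:thresholds},
\[
|B_t(\bx,v)|\ge|B_{t+1}(\bx)|-|B_t(\bx)|>\tau_j(t+1)-\tau_j(t)=\tau_{j+1}(t).
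\]
So $(\bx,v)$ is biased. Its non-empty proper subtuples are $(v)$, $\bx$, and the tuples $\by$ and $(\by,v)$, where $\by$ is a non-empty proper subtuple of $\bx$. We have $|B_t(v)|\le\eta_t$ because $t$ is good. By the assumption of this case, $|B_t(\bx)|\le\eta_t$ and $|B_t(\by)|\le\theta_j(t)$. Finally, since $\bx$ is clean at both times,
\[
|B_t(\by,v)|=|B_{t+1}(\by)-B_t(\by)|\le\theta_j(t+1)+\theta_j(t).
\]
All these bounds are at most $\theta_{j+1}(t)$, which proves the claim. The expected contribution is therefore at most $2^j\rho_{j+1}(t)/m_t\le2^K\rho_{j+1}(t)$.

\smallskip
\emph{Case 3: $\bx$ is not clean at time $t$.} Fix a non-empty proper subtuple $\by$ with $|B_t(\by)|>\theta_j(t)$, independently of $v$. If $\bx$ is clean at time $t+1$, then $|B_t(\by,v)|>\theta_j(t)-\theta_j(t+1)=\eta_t$. By Lemma~\ref{lem:increment} and since $t$ is good,
\[
\PP_v\big(|B_t(\by,v)|>\eta_t\big)\le Q_t^{1/2}\eta_t^{-2}\le n_t^{-1/5}.
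\]
Furthermore, $\by$ is biased at time $t$. By \eqref{eq:minimal}, $\bx$ has a subtuple in $\cD_i(t)$ for some $i<j$. So the tuples in this case have $\mu_t^j$-measure at most $\sum_{i<j}\binom jim_t^{j-i}\rho_i(t)$. As the integrand is at most $2^j$, we obtain the last term in the assertion.
\end{proof}

Consider now the weighted sum
\[
S_t=\sum_{j=1}^{K-1}2^{K(j-1)}\rho_j(t).
\]
By Lemma~\ref{lem:chain}, on $\cE_{t+1}$ we have
\[
\EE_v[S_{t+1}]\le\big(4+C_Kn_t^{-1/5}\big)S_t+2^{K(K-1)}\rho_K(t).
\]
We take $n_*$ so large that the factor in front of $S_t$ is at most $5$. Markov's inequality gives
\[
\rho_K(t)\le\tau_K(t)^{-K}\Phi_t=\gamma^{-K^2}n_t^{k/5}\,\Phi_t.
\]
Together with \eqref{eq:moments}, this shows that
\[
\EE[S_{t+1};\cE_{t+1}]\le5\,\EE[S_t;\cE_t]+Cn_t^{-4k/5},\qquad t<t_*.
\]
By \eqref{eq:balanced} and \eqref{eq:large}, no tuple is biased at time $0$, so $S_0=0$. Since $5<2^{4k/5}$, we conclude that
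\begin{equation}\label{eq:S}
\EE[S_t;\cE_t]\le Cn_t^{-4k/5},\qquad t\le t_*.
\end{equation}

\paragraph{Step 3: Conclusion.}
Let $t\le t_*$. Suppose that a tuple $\bx$ of one or two distinct vertices of $\Omega_t$ satisfies $|B_t(\bx)|>\eta_t$. By \eqref{eq:minimal}, one of $\cD_1(t)$ and $\cD_2(t)$ is then non-empty, and so $S_t\ge n_t^{-2}$. Using Markov's inequality, \eqref{eq:moments} and \eqref{eq:S}, we get
\[
\PP(\cE_t\setminus\cE_{t+1})
\le n_t^{3k/5}\,\EE[Q_t^k;\cE_t]+n_t^2\,\EE[S_t;\cE_t]
\le Cn_t^{-2k/5}+Cn_t^{2-4k/5}\le Cn_t^{-K/10},
\]
where the last step uses $k\ge5$. Summing this geometric sequence over all earlier times proves \eqref{eq:goal}.

Each step of the algorithm removes at least one candidate. By \eqref{eq:mass} we therefore have
\begin{equation}\label{eq:sandwich}
t<X(G)\le t+|\Omega_t|\le t+2n_t\qquad\text{on }\cE_t,\quad t\le t_*.
\end{equation}
For the lower tail we may assume that $n_*\le2^h\le N$, since otherwise the bound is trivial for large $C$. Let $t=\lfloor\log_2N-h\rfloor$. Then $n_t\ge2^h$, and on $\cE_t$ we have $X(G)\ge t+1>\log_2N-h$. So \eqref{eq:goal} gives the first inequality of the theorem.

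For the upper tail we may similarly assume that $4n_*\le h\le N$. Choose $t$ with $h/4<n_t\le h/2$. Then $t\le t_*\le\log_2N$, and on $\cE_t$ we have $X(G)\le\log_2N+h$. So \eqref{eq:goal} gives the second inequality. The bound for the mean follows by integrating the tails, as $K/10\ge2$. This proves Theorem~\ref{thm:main}.\qed

\section{Proofs of the Corollaries for graphs over finite fields}

We denote by $\chi$ the quadratic character of $\FF_q$.

\begin{proof}[Proof of Corollary \ref{cor:small}]
In $P_q$ we have $w(x,z)=\chi(z-x)$ for $z\ne x$. For a tuple $\bx$ of $j\ge1$ distinct vertices, \eqref{eq:weil} therefore gives
\begin{equation}\label{eq:paley}
\Big|\sum_zw_\bx(z)\Big|\le(j-1)\sqrt q+j\le2j\sqrt q.
\end{equation}
Hence $P_q$ is $(K,2K)$-balanced for every $K$, and Theorem~\ref{thm:main} with $K=20$ yields $\omin(P_q)\le\EE X(P_q)\le\log_2q+C$.

For the lower bound let $\{x_1,\ldots,x_r\}$ be a maximal clique, where we may assume that $r\le\log_2q$. Since it has no common neighbour, \eqref{eq:paley} shows that
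\[
0=\sum_z\prod_{a=1}^r\big(1+w(x_a,z)\big)\ge q-2^{r+1}r\sqrt q.
\]
Thus $2^{r+1}\ge\sqrt q/\log_2q$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:greedy}]
We first check that $P_q^*$ is balanced. Let $\psi$ be the character of order four with $\psi(\beta)=\mathrm i$. Then, for $z\ne x$,
\[
w(x,z)=\frac{1-\mathrm i}2\,\psi(z-x)+\frac{1+\mathrm i}2\,\psi\big((z-x)^3\big).
\]
For distinct $x_1,\ldots,x_j$ and $z\notin\{x_1,\ldots,x_j\}$, the product $w_\bx(z)$ is thus a linear combination of $2^j$ terms $\psi(g(z))$ with coefficients of modulus at most $1$. Each $g$ has the roots $x_1,\ldots,x_j$ with multiplicities $1$ or $3$. By \eqref{eq:weil}, the sum in \eqref{eq:balanced} has modulus at most $2^j(j-1)\sqrt q+j$.

So for both families and every $K$, the graph $G_q$ is $(K,D)$-balanced with $D$ independent of $q$. The moment bound follows from Theorem~\ref{thm:main} with $K>10p$.

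For the second assertion take $K=20$ and $L=\log_2q$. By \eqref{eq:goal}, for large $q$ there is a time $t=L-O(1)$ with $t\le t_*$ and $\PP(\cE_t)\ge\frac12$. By \eqref{eq:sandwich}, every run of the algorithm in $\cE_t$ produces a maximal clique of size $L+O(1)$. By \eqref{eq:mass}, each such run has probability at most
\[
\prod_{u<t}\frac2{n_u}=2^{-L^2/2+O(L)}.
\]
Hence there are at least $2^{L^2/2-O(L)}$ of these runs. A clique of size $r=L+O(1)$ is produced by at most $r!=2^{O(L\log L)}$ runs, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dio}]
Let $G$ be the graph on $\FF_q^*$ in which distinct $x,y$ are adjacent if $xy+1$ is a square. Its maximal cliques are the maximal Diophantine tuples. We have $w(x,z)=\chi(xz+1)$ unless $z\in\{x,-1/x\}$. For distinct $x_1,\ldots,x_j\in\FF_q^*$, the polynomial $\prod_a(x_az+1)$ has $j$ simple roots. By \eqref{eq:weil}, the sum in \eqref{eq:balanced} has modulus at most $(j-1)\sqrt q+4j+1$. Thus $G$ is $(20,D)$-balanced for an absolute constant $D$, with $N=q-1$. By Theorem~\ref{thm:main}, $\EE|X(G)-\log_2q|$ is bounded by an absolute constant, and so some run of the algorithm produces a tuple of the required size.
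\end{proof}

\end{document}
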